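\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbU}{\mathbb U}
\newcommand{\fin}[1]{[#1]^{<\omega}}

\title[Divisible Quotients and Chang's Conjecture]{Divisible Quotients
and Chang's Conjecture beyond $\aleph_{\omega_1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geq1$ we use supercompact cardinals to construct a model in
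which $(\aleph_{\gamma+1},\aleph_\gamma)\twoheadrightarrow
(\aleph_1,\aleph_0)$ holds for every ordinal $\gamma$ of cofinality
$\omega$ that is not a multiple of $\omega_n$. Earlier models obtained
this for all limit $\gamma$ below a fixed countable ordinal. In our
model, Irwin's question on the divisible parts of quotients $G/K$ of
torsion-free abelian groups has an affirmative answer whenever
$|K|<\aleph_{\omega_n\cdot\omega}$, and at a proper class of larger
cardinals.
\end{abstract}

\maketitle

\section{Introduction}

By a group we mean an abelian group, and $\Div(A)$ denotes the largest
divisible subgroup of $A$. A subgroup $B$ of a torsion-free group $G$ is
\emph{basic} if it is free and pure and $G/B$ is divisible.

Irwin proposed several ways of using divisible quotients to measure how
close a torsion-free group is to being free. One of them asks for a basic
subgroup such that every subgroup meeting it trivially is free. Blass and
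Shelah \cite{bs} showed that this does not imply freeness, even for
$\aleph_1$-separable groups. We are concerned with another, which is a
condition on sizes. A torsion-free group $G$ is \emph{fully starred} if
$|\Div(G/K)|\leq|K|$ for all infinite subgroups $K$. Irwin asked whether
it is enough to check this for countable $K$. For an infinite cardinal
$\mu$, the assertion in question is the following.
\begin{itemize}
\item[$(I_\mu)$] If $G$ is torsion-free and $\Div(G/C)$ is countable for
every countable subgroup $C$, then $|\Div(G/K)|\leq\mu$ for every subgroup
$K$ of cardinality $\mu$.
\end{itemize}

Blass \cite{blass} connected this with Chang's conjecture. We write
$\CC(\mu)$ for $(\mu^+,\mu)\twoheadrightarrow(\aleph_1,\aleph_0)$, and we
use it in the following standard equivalent form
\cite[Theorem~8.1]{kan}: for every $f:\fin{\mu^+}\to\mu$ there is an
uncountable $Z\subseteq\mu^+$ such that $f$ takes only countably many
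values on $\fin Z$.

\begin{thm}[Blass]
The statement $(I_\mu)$ holds for all $\mu<\aleph_\omega$. For
$\mu=\aleph_\omega$ it fails in the constructible universe, but it is
consistent relative to large cardinals.
\end{thm}

The consistency rests on the model of $\CC(\aleph_\omega)$ due to
Levinski, Magidor and Shelah \cite{lms}. Blass left open whether $(I_\mu)$
can hold for all $\mu$ at once. The difficulty is at singular cardinals of
cofinality $\omega$. The best earlier result known to us is the following
one from \cite{eh}.

\begin{thm}[Eskew and Hayut]\label{eh}
For each countable ordinal $\alpha$ it is consistent, relative to large
cardinals, that $\CC(\mu)$ holds for all singular $\mu<\aleph_\alpha$.
\end{thm}

They also reach all singular cardinals up to $\aleph_{\omega_1}$ that lie
above a larger target pair, but $(I_\mu)$ calls for the target
$(\aleph_1,\aleph_0)$.

There are two reasons for the countable bound in Theorem~\ref{eh}. The
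singular cardinals of the final model must form a closed subset of a given
stationary set, and Friedman's theorem \cite{fr} supplies only countable
closed subsets. More seriously, if one collapses a singular cardinal to
$\omega$ and then uses only countably closed forcing, then, under GCH,
Chang's conjecture must fail at some singular cardinal below
$\aleph_{\omega_1}$. We prove this in Proposition~\ref{barrier}. Our main
result overcomes both obstacles.

\begin{thm}\label{main}
Let $1\leq n<\omega$. If ZFC is consistent with $n+2$ supercompact
cardinals, then it is consistent with the following two statements.
\begin{enumerate}
\item $\CC(\aleph_\gamma)$ holds for every ordinal $\gamma$ of cofinality
$\omega$ that is not of the form $\omega_n\cdot\beta$.
\item $(I_{\aleph_\gamma})$ holds for every ordinal $\gamma$, except
possibly those of cofinality $\omega$ and of the form
$\omega_n\cdot\beta$.
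\end{enumerate}
\end{thm}

The first possible exception is $\gamma=\omega_n\cdot\omega$. Already for
$n=1$ we obtain $\CC(\mu)$ for every singular $\mu<\aleph_{\omega_1}$. For
groups of the kind considered in \cite{bs} we obtain the following.

\begin{cor}\label{sep}
In the model of Theorem~\ref{main}, every $\aleph_1$-separable
torsion-free group of cardinality at most $\aleph_{\omega_n\cdot\omega}$
is fully starred. In particular, it has the same cardinality as each of
its nonzero basic subgroups.
\end{cor}

We do not settle Blass's problem in full. The exceptional cardinals are
not treated, and we do not know how to go beyond finite $n$.

Several ingredients come from earlier work. Collapsing the target cardinal
to $\omega$ is from \cite{lms}. The use of an indestructibly supercompact
cardinal and a product of collapses, followed by a pigeonhole argument to
find a common target, is from \cite{hay,eh}. Our forcing for adding closed
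sets is a variant of those in \cite{as}.

The new step is to add a long closed set at a \emph{small} cardinal and
then copy it upward by an elementary embedding of the ground model. The
copy consists of cardinals far above the forcing that produced it, so their
Chang properties survive, although that forcing is not proper. The copy
also makes the next, longer, forcing of the same kind distributive, so the
step can be repeated.

Section~\ref{constr} describes the model, and Section~\ref{proofs}
verifies its properties.

\section{Construction}\label{constr}

A poset is \emph{$\lambda$-closed} if descending sequences of length less
than $\lambda$ have lower bounds, and \emph{$\lambda$-directed closed} if
directed subsets of size less than $\lambda$ do. All posets have a greatest
element. We use three standard facts.
\begin{itemize}
\item (Easton \cite{cum}) If $|\mathbb P|\leq\lambda$ and $\bbQ$ is
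$\lambda^+$-closed, then every $\lambda$-sequence of ordinals added by
$\mathbb P\times\bbQ$ is already added by $\mathbb P$.
\item (Magidor \cite{mag}) If $\kappa$ is supercompact, $\chi>\kappa$ and
$x\in V_\chi$, then there are $\bar\chi<\kappa$ and an elementary embedding$\pi:V_{\bar\chi}\to V_\chi$ with $x$ in its range and
$\pi(\crit\pi)=\kappa$.
\item (Laver \cite{lav}) A supercompact $\kappa$ can be made indestructible
under $\kappa$-directed closed forcing by a poset of size $\kappa$.
\end{itemize}

\begin{notat}
Fix $n\geq1$. After forcing GCH in the usual way and then applying Laver's
theorem, we have a ground model $V$ with cardinals
$\kappa_0<\dots<\kappa_n<\theta$ as follows. Each $\kappa_i$ is
supercompact, $\kappa_0$ is indestructibly so, $\theta$ is inaccessible,
and $2^\lambda=\lambda^+$ for all $\lambda\geq\kappa_0$.
\end{notat}

Let $\mu$ be a strong limit cardinal of cofinality $\omega$, and let
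$\nu<\mu$ be an infinite cardinal. We say that $\mu$ \emph{reduces to}
$\nu$ if, for every $F:\fin{\mu^+}\to H(\mu)$, there is
$Z\subseteq\mu^+$ of size $\nu^+$ such that $F$ takes at most $\nu$ values
on $\fin Z$.

\begin{la}\label{reduce}
Let $\mu$ be a strong limit cardinal of cofinality $\omega$.
\begin{enumerate}
\item If $\kappa<\mu$ is supercompact, then $\mu$ reduces to some
$\nu<\kappa$.
\item Suppose that $\mu$ reduces to $\nu$, that $K$ is generic for a poset
of size less than $\mu$, and that $f:\fin{\mu^+}\to\mu$ belongs to $V[K]$.
Then there is $Z\subseteq\mu^+$ in $V$, of size $\nu^+$ there, such that in
$V[K]$ the function $f$ takes at most $|\nu|$ values on $\fin Z$.
\end{enumerate}
\end{la}

\begin{proof}
Fix infinite cardinals $\lambda_k$ increasing to $\mu$. For a finite set
$a$ of ordinals and $u\subseteq|a|$, let $a_u$ consist of the elements of
$a$ whose positions lie in $u$. Given $I\in H(\mu)$ and partial functions
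$f_i$ $(i\in I)$ from $\fin{\mu^+}$ to $H(\mu)$, define their
\emph{bundle} by
\[
F(a)=\{(i,u,f_i(a_u)): i\in I,\ u\subseteq|a|,\
f_i(a_u)\in H(\lambda_{|a|})\}.
\]
Then $F(a)\in H(\mu)$. If $Z$ is infinite, $b\in\fin Z$, and $f_i(b)$ is
defined, then $(i,u,f_i(b))\in F(a)$ for some $u$ and some $a\in\fin Z$
with $a_u=b$. Indeed, any sufficiently large $a\supseteq b$ will do.

(1) Suppose that for each infinite cardinal $\nu<\kappa$ a function $f_\nu$
shows that $\mu$ does not reduce to $\nu$. Let $F$ be the bundle of these
functions. Take $\pi:V_{\bar\chi}\to V_{\mu^{++}}$ as in Magidor's theorem,
with $\mu$ and $F$ in its range. Let $\pi(\nu)=\mu$ and
$Z=\pi[\nu^+]$. The values of $F$ on $\fin Z$ lie in $\pi[H(\nu)]$, which
has size $\nu$ because $\nu$ is a strong limit cardinal. Each value of $F$
contains only finitely many triples with first entry $\nu$. So $f_\nu$
takes at most $\nu$ values on $\fin Z$, a contradiction.

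(2) We may assume that the poset belongs to $H(\mu)$. Fix a name $\dot f$
for $f$, and let $f_r(b)=\xi$ when the condition $r$ forces
$\dot f(b)=\xi$. Let $F$ be the bundle of the $f_r$, and choose $Z$ for
$F$. For each value $w$ of $F$ and each $u$, there is at most one $\xi$
such that $(r,u,\xi)\in w$ for some $r\in K$. Every value of $f$ on
$\fin Z$ arises in this way from one of the at most $\nu$ values of $F$ on
$\fin Z$.
\end{proof}

A \emph{ladder} is a strictly increasing $\omega$-sequence of ordinals. We
attach to suitable ladders a poset that will absorb the collapses used at
the end of the construction.

\begin{df}
Let $L$ be a ladder of limit cardinals between $\kappa_n$ and $\theta$.
Let $\bbU_{L,m}$ be the product, with supports of size less than
$L(m)^{+3}$, of $L(m)^{+3}$ copies of each $L(m)^{+3}$-directed closed
poset whose underlying set is a subset of $L(m+1)^+$. Let $\bbU_L$ be the
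full support product of the $\bbU_{L,m}$ for $m<\omega$.
\end{df}

The poset $\bbU_{L,m}$ is $L(m)^{+3}$-directed closed and has size at most
$L(m+1)^{++}$. Thus, for each $m$, $\bbU_L$ is the product of a poset of
size at most $L(m)^{++}$ and an $L(m)^{+3}$-closed poset. By Easton's
lemma, $\mu=\sup L$ remains a strong limit cardinal after forcing with
$\bbU_L$, and $\mu^+$ is preserved. Also $\kappa_0$ remains supercompact.
So Lemma~\ref{reduce}(1) lets us fix $\nu(L)<\kappa_0$ and
$u_L\in\bbU_L$ such that $u_L$ forces that $\sup L$ reduces to $\nu(L)$.

A set $\cS$ of ladders in an inaccessible cardinal $\eta$ is \emph{large}
if every club in $\eta$ includes the range of some member of $\cS$. For
some $\nu<\kappa_0$ the set $\{L:\nu(L)=\nu\}$ is large in $\theta$.
Otherwise we could intersect at most $\kappa_0$ clubs, together with the
club of limit cardinals above $\kappa_n$, to get a club containing no
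ladder at all.

\begin{notat}
Fix such a $\nu$, and put $\theta_{n+1}=\theta$ and
$\cS_{n+1}=\{L:\nu(L)=\nu\}$.
\end{notat}

\begin{la}\label{copy}
There are inaccessible cardinals $\theta_k$ with
$\kappa_{k-1}<\theta_k<\kappa_k$, and large sets $\cS_k$ of ladders in
$\theta_k$, for $1\leq k\leq n$, with the following property. For every
club $E\subseteq\theta_{k+1}$ there are a club
$\bar E\subseteq\theta_k$ and an elementary embedding
$\pi:V_{\theta_k+\omega}\to V_{\theta_{k+1}+\omega}$ such that
\[
\crit\pi>\kappa_{k-1},\qquad \pi(\cS_k)=\cS_{k+1},\qquad
\pi(\bar E)\subseteq E.
\]
\end{la}

\begin{proof}
We choose the pairs $(\theta_k,\cS_k)$ by downward induction on $k$. Given
a club $E$, apply Magidor's theorem to $\kappa_k$, with $\kappa_{k-1}$,
$\theta_{k+1}$, $\cS_{k+1}$ and $E$ in the range of $\pi$. Since
$\kappa_{k-1}$ is in the range and is less than $\pi(\crit\pi)$, it is less
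than $\crit\pi$. By elementarity, the preimages of $\theta_{k+1}$ and
$\cS_{k+1}$ form a pair that works for this $E$.

There are only $\kappa_k$ candidate pairs. If each of them failed for some
club, then all of them would fail for the intersection of these clubs.
So one pair works for every $E$.
\end{proof}

The next two definitions will be applied in generic extensions, but always
to sets of ladders from $V$.

\begin{df}
Let $\cS$ be a set of ladders in an inaccessible cardinal $\eta$. A closed
set $c\subseteq\eta$ is \emph{$\cS$-good} if every limit point
$\alpha\in c$ of cofinality $\omega$ is the supremum of a ladder from $\cS$
that has all but finitely many of its terms in $c$. For a regular
$\sigma<\eta$, we call $\cS$ \emph{$\sigma$-thick} if every club in $\eta$
includes an $\cS$-good closed set of order type $\sigma+1$.
\end{df}

\begin{df}
The conditions of $\bbQ(\eta,\cS,\sigma)$ are the pairs $(c,E)$ in which
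$c$ is an $\cS$-good closed subset of $\eta$ of size at most $\sigma$ and
$E$ is a club in $\eta$. A condition $(c',E')$ extends $(c,E)$ if $c'$
end-extends $c$, $c'\setminus c\subseteq E$, and $E'\subseteq E$.
\end{df}

Let $M_1$ be a generic extension of $V$ by $\Col(\omega,\nu)$, so that
$\omega_1^{M_1}=(\nu^+)^V$. For $1\leq k\leq n$, let $M_{k+1}$ be a generic
extension of $M_k$ by $\bbQ(\theta_k,\cS_k,\omega_{k-1})$, computed in
$M_k$. By induction, $M_k$ is an extension of $V$ by a poset of size less
than $\kappa_{k-1}$, so $\theta_k$ is inaccessible in $M_k$. Put
$M=M_{n+1}$. Fix a poset $\bbR\in V$ of size less than $\kappa_n$ such that
$M$ is an $\bbR$-generic extension of $V$.

We shall prove in Lemma~\ref{thick} that $\cS_{n+1}$ is $\omega_n$-thick in
$M$. Granting this, work in $M$ and recursively choose, for
$\beta<\theta$, an $\cS_{n+1}$-good closed set $d_\beta$ of order type
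$\omega_n+1$. We require $d_\beta$ to consist of limit cardinals above
$\kappa_n$ and above the supremum of the earlier sets. Let $C$ be the
closure in $\theta$ of $\bigcup_{\beta<\theta}d_\beta$, and let
$\langle\mu_\gamma:\gamma<\theta\rangle$ be its increasing enumeration.

If $\gamma=\omega_n\cdot\beta+\delta$, where $\delta<\omega_n$ is a nonzero
limit ordinal, then $\mu_\gamma$ is the $\delta$th element of $d_\beta$.
Consequently:
\begin{itemize}
\item[$(*)$] If $\gamma$ has cofinality $\omega$ and is not a multiple of
$\omega_n$, then $\mu_\gamma$ is the supremum of a ladder in $\cS_{n+1}$
that has all but finitely many of its terms in $C$.
\end{itemize}

\begin{df}
In $M$, let $\bbL$ be the full support product
\[
\Col(\omega_{n+1},\mu_0^+)\times
\prod_{\gamma<\theta}\Col(\mu_\gamma^{+3},\mu_{\gamma+1}^+).
\]
Let $H$ be $\bbL$-generic over $M$. The model for Theorem~\ref{main} is
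$V_\theta^{M[H]}$.
\end{df}

\section{Proofs}\label{proofs}

\subsection{A thick family acquires a good club}

\begin{la}\label{shoot}
Suppose that $\eta$ is inaccessible and $\cS$ is $\sigma$-thick in $\eta$.
Then $\bbQ(\eta,\cS,\sigma)$ adds no $\sigma$-sequences of ordinals. The
union of the first coordinates of the generic filter is an $\cS$-good club
in $\eta$ of order type $\sigma^+$. Every ground model club in $\eta$
includes a final segment of it.
\end{la}

\begin{proof}
Let $p=(c,E)$ be a condition, and let $D_\xi$ $(\xi<\sigma)$ be dense open
sets. For each condition $q$ and each $\xi<\sigma$, fix an extension
$h(q,\xi)\in D_\xi$ of $q$.

Given an increasing continuous sequence $s$ of ordinals below $\eta$, of
length at most $\sigma+1$, we try to define a descending sequence of
conditions $p_\xi=(c_\xi,E_\xi)$ below $p$ with $\max c_\xi=s(\xi)$.
\begin{itemize}
\item Put $p_0=(c\cup\{s(0)\},E)$. This requires that $s(0)$ belong to $E$
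and lie above $c$.
\item If $h(p_\xi,\xi)=(c',E')$, put
$p_{\xi+1}=(c'\cup\{s(\xi+1)\},E')$. This requires that $s(\xi+1)$ belong
to $E'$ and lie above $c'$.
\item For limit $\xi$, put
$p_\xi=(\{s(\xi)\}\cup\bigcup_{\zeta<\xi}c_\zeta,\
\bigcap_{\zeta<\xi}E_\zeta)$. This requires that the first coordinate be
$\cS$-good.
\end{itemize}
In the last case $s(\xi)$ automatically belongs to each earlier $E_\zeta$,
being a limit of its elements.

The condition $p_\xi$, when defined, depends only on $s$ restricted to
$\xi+1$. For each $\alpha<\eta$ there are fewer than $\eta$ such
restrictions with last term $\alpha$. By taking a diagonal intersection we
therefore get a club $E^*$ such that the first two requirements are met
whenever $s$ takes its values in $E^*$.

Now let $s$ enumerate an $\cS$-good closed subset of $E^*$ of order type
$\sigma+1$. At a limit stage $\xi$, the only new limit point is $s(\xi)$.
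If it has cofinality $\omega$, it is the supremum of a ladder from $\cS$
almost all of whose terms are among the $s(\zeta)$ with $\zeta<\xi$. Since
$s(\zeta)\in c_\zeta$, the third requirement is met too. So $p_\sigma$ is
defined, and it belongs to every $D_\xi$.

This proves that no $\sigma$-sequences are added. In particular $\sigma^+$
is preserved, and no ordinal acquires cofinality $\omega$. The generic set
is therefore $\cS$-good. By density it is unbounded in $\eta$ and is
eventually contained in each ground model club. Its proper initial segments
have size at most $\sigma$, while $\eta$ still has cofinality greater than
$\sigma$. So its order type is $\sigma^+$.
\end{proof}

\subsection{Thickness passes upward}

\begin{la}\label{thick}
For $1\leq k\leq n+1$, the family $\cS_k$ is $\omega_{k-1}$-thick in $M_k$,
and $M_k$ has the same $\omega$-sequences of ordinals as $M_1$.
\end{la}

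\begin{proof}
Since $M_k$ is an extension of $V$ by a poset of size less than
$\theta_k$, every club in $\theta_k$ in $M_k$ includes a club from $V$. In
particular $\cS_1$ is still large in $M_1$. The range of a ladder from
$\cS_1$, together with its supremum, is $\cS_1$-good. This gives the case
$k=1$.

Assume the statement for some $k\leq n$. By Lemma~\ref{shoot}, $M_{k+1}$
has no new $\omega_{k-1}$-sequences over $M_k$, and it contains the generic
$\cS_k$-good club $c\subseteq\theta_k$, of order type $\omega_k$. Let
$E\in V$ be a club in $\theta_{k+1}$, and take $\pi,\bar E\in V$ as in
Lemma~\ref{copy}. Let $d$ be a final segment of $c$ contained in $\bar E$.

We claim that $\pi$ is continuous at each limit point $\alpha<\theta_k$ of
$d$. The set $c\cap\alpha$ is an initial segment of a condition, so in
$M_k$ the cofinality of $\alpha$ is at most $\omega_{k-1}$, which is less
than $\kappa_{k-1}$. The forcing from $V$ to $M_k$ has size less than
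$\kappa_{k-1}$. Hence
\[
\cf^V(\alpha)<\kappa_{k-1}<\crit\pi,
\]
and so $\pi(\alpha)=\sup\pi[\alpha]$, as claimed.

It follows that $d^*=\pi[d]\cup\{\sup\pi[d]\}$ is a closed subset of $E$ of
order type $\omega_k+1$. Its last element has uncountable cofinality. Any
other limit point of $d^*$ is $\pi(\alpha)$ for a limit point $\alpha$ of
$d$, and it has the same cofinality as $\alpha$. Suppose that this
cofinality is $\omega$. Take $L\in\cS_k$ with supremum $\alpha$ and with
almost all its terms in $d$. Then $\pi(L)=\pi\circ L$ belongs to
$\cS_{k+1}$, has supremum $\pi(\alpha)$, and has almost all its terms in
$d^*$. Thus $d^*$ is $\cS_{k+1}$-good.
\end{proof}

\subsection{The limit cardinals of the final model are the limit points of
$C$}

Let $\bbL_{<\gamma}$ be the product of the first factor of $\bbL$ and the
factors with indices below $\gamma$. Let $H_{<\gamma}$ be the corresponding
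part of $H$. In $M$, GCH holds from $\kappa_n$ on. So $\bbL_{<\gamma}$ has
size at most $\mu_\gamma^+$, and the rest of the product is
$\mu_\gamma^{+3}$-closed. By Easton's lemma, every
$\mu_\gamma^{++}$-sequence of ordinals in $M[H]$ belongs to
$M[H_{<\gamma}]$. Here the successors are computed in $M$, or equivalently
in $V$.

Hence $\mu_\gamma^{++}$ and $\mu_\gamma^{+3}$ are preserved, and $\theta$
remains inaccessible. In particular $V_\theta^{M[H]}$ is a model of ZFC.

The whole of $\bbL$ is $\omega_{n+1}$-closed, so the cardinals of $M$ up to
$\omega_{n+1}$ are preserved. The other cardinals up to $\mu_0^+$ are
collapsed, as are those in each interval
$(\mu_\gamma^{+3},\mu_{\gamma+1}^+]$. Each interval
$(\mu_\gamma,\mu_{\gamma+1}]$ thus contains a finite, nonzero number of
cardinals of $M[H]$. We conclude that
\[
\aleph_\gamma^{M[H]}=\mu_\gamma
\quad\text{for every nonzero limit ordinal }\gamma<\theta.
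\]
We also note that $M[H]$ has the same $\omega$-sequences of ordinals as
$M_1$, and that its $\omega_1$ is $(\nu^+)^V$.

\subsection{Chang's conjecture holds at the good points}

Let $\gamma$ have cofinality $\omega$ and not be a multiple of $\omega_n$,
and put $\mu=\mu_\gamma$. By $(*)$, fix $L\in\cS_{n+1}$ with supremum $\mu$
and $m_0<\omega$ such that $L(m)\in C$ for all $m\geq m_0$. Write
$L(m)=\mu_{\gamma_m}$ for these $m$. In $M$ we have
\[
\bbL_{<\gamma}\cong\bbL'\times\prod_{m\geq m_0}\bbL_m,
\]
where $\bbL'=\bbL_{<\gamma_{m_0}}$ and $\bbL_m$ is the product of the
factors with indices in $[\gamma_m,\gamma_{m+1})$. Let $H'$ be the part of
$H$ belonging to $\bbL'$. The poset $\bbL_m$ is $L(m)^{+3}$-directed closed
and has size at most $L(m+1)^+$.

\begin{la}\label{absorb}
Some generic extension of $M[H_{<\gamma}]$ has the form $M[H'][U]$, where
$U$ is $\bbU_L$-generic over $M[H']$ and contains $u_L$. This extension has
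the same $\omega_1$ as $M$.
\end{la}

\begin{proof}
For each $m\geq m_0$, choose in $V$ an $\bbR$-name $\dot\bbL_m$ for a copy
of $\bbL_m$, in such a way that the sequence of these names belongs to $V$.
We may assume that every condition forces $\dot\bbL_m$ to be an
$L(m)^{+3}$-directed closed poset on a subset of $L(m+1)^+$.

Let $\bbT_m$ be its term poset. This consists of the names for elements of
$\dot\bbL_m$, modulo forced equality, with $s\leq t$ if every condition
forces $s\leq t$. In $V$, the poset $\bbT_m$ is $L(m)^{+3}$-directed
closed, and its size is at most $(L(m+1)^+)^{|\bbR|}=L(m+1)^+$. So one of
the factors of $\bbU_{L,m}$ outside the support of $u_L(m)$ is a copy of
$\bbT_m$. It follows that $\bbU_L$ below $u_L$ projects onto
$\prod_{m\geq m_0}\bbT_m$.

A name for an $\omega$-sequence amounts to an $\omega$-sequence of names.
So this last product is the term poset of $\prod_{m\geq m_0}\dot\bbL_m$.
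By the basic property of term posets \cite[Section~22]{cum}, in $M$ the
evaluation of names projects it onto $\prod_{m\geq m_0}\bbL_m$. Thus, in
$M$, the product of $\bbL'$ with $\bbU_L$ below $u_L$ projects onto
$\bbL_{<\gamma}$, by a map that is the identity on $\bbL'$. Forcing over
$M[H_{<\gamma}]$ with the quotient gives the required $U$.

Finally, $\bbU_L$ is $\kappa_n^+$-closed in $V$, and $|\bbR|<\kappa_n$. By
Easton's lemma, $M[U]$ has no new $\omega$-sequences of ordinals over $M$.
Therefore $\bbL'$ is still countably closed in $M[U]$, and $M[U][H']$ has
the same $\omega_1$ as $M$.
\end{proof}

By the product lemma, $M[H'][U]=V[U][K]$, where $K$ is generic over $V[U]$
for $\bbR*\dot\bbL'$. This poset has a dense subset of size less than
$\mu$. In particular $(\mu^+)^V$ is a cardinal in $V[U][K]$. It is
therefore a cardinal in $M[H_{<\gamma}]$, and hence in $M[H]$.

Now let $f:\fin{\mu^+}\to\mu$ belong to $M[H]$. By the preceding
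subsection,
\[
f\in M[H_{<\gamma}]\subseteq V[U][K].
\]
Since $u_L\in U$ and $\nu(L)=\nu$, the cardinal $\mu$ reduces to $\nu$ in
$V[U]$. Apply Lemma~\ref{reduce}(2) over $V[U]$. We get a set
$Z\subseteq\mu^+$ of size $\nu^+$ in $V[U]$ such that, in $V[U][K]$, the
function $f$ takes at most $|\nu|=\aleph_0$ values on $\fin Z$.

Since $\bbU_L$ is $\kappa_0$-closed and $\nu^+<\kappa_0$, the set $Z$
belongs to $V$ and has size $\nu^+$ there. So it is uncountable in $M[H]$.
The set of values of $f$ on $\fin Z$ belongs to $M[H_{<\gamma}]$. It is
countable there, because that model has the same $\omega_1$ as $V[U][K]$.
This proves $\CC(\mu)$ in $M[H]$, and with it part~(1) of
Theorem~\ref{main}.

\subsection{Irwin's question has an affirmative answer off the exceptional
cardinals}

The passage from Chang's conjecture to groups follows Blass \cite{blass};
we include the argument for completeness. Consider the following
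statement.
\begin{itemize}
\item[$(W_\mu)$] If $X_\alpha$ $(\alpha<\mu^+)$ are countable subsets of
$\mu$, then $\bigcup_{\alpha\in Z}X_\alpha$ is countable for some
uncountable $Z\subseteq\mu^+$.
\end{itemize}

\begin{la}\label{alg}
$\CC(\mu)$ implies $(W_\mu)$, and $(W_\mu)$ implies $(I_\mu)$.
\end{la}

\begin{proof}
For the first implication we may assume that each $X_\alpha$ is nonempty,
say $X_\alpha=\{x_{\alpha,k}:k<\omega\}$. Let
$f(\{\alpha_0<\dots<\alpha_k\})=x_{\alpha_0,k}$. Choose $Z$ for $f$, and
shrink it to have order type $\omega_1$. Every element of
$\bigcup_{\alpha\in Z}X_\alpha$ is then a value of $f$ on $\fin Z$.

For the second, suppose that $|K|=\mu$ and that $g_\alpha+K$
$(\alpha<\mu^+)$ are distinct elements of $\Div(G/K)$. Each of them lies in
a countable divisible subgroup of $G/K$. So there is a countable subgroup
$D_\alpha$ of $G$, containing $g_\alpha$, such that
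$D_\alpha/(D_\alpha\cap K)$ is divisible. By $(W_\mu)$, some countable
subgroup $A$ of $K$ includes $D_\alpha\cap K$ for uncountably many
$\alpha$. For these $\alpha$, the group $(D_\alpha+A)/A$ is divisible. The
cosets $g_\alpha+A$ are thus uncountably many distinct elements of
$\Div(G/A)$, and $G$ violates the hypothesis of $(I_\mu)$.
\end{proof}

We now check $(W_\mu)$ in $M[H]$ for each $\mu<\theta$ covered by part~(2)
of Theorem~\ref{main}. If $\mu$ is singular of cofinality $\omega$, it
follows from part~(1).

If $\mu\leq\aleph_{n+1}$, we argue by induction. The statement
$(W_{\aleph_0})$ is trivial. Among $\aleph_{k+2}$ countable subsets of
$\omega_{k+1}$, equally many are contained in a single ordinal below
$\omega_{k+1}$, and $(W_{\aleph_k})$ applies to them.

In the remaining case $\mu>\aleph_{n+1}$ has uncountable cofinality. Then
$\mu>\kappa_n$ and $\cf^V(\mu)>\nu$, so $\mu^\nu=\mu$ in $V$. Hence $\mu$
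has only $\mu$ countable subsets in $M_1$, and $M[H]$ contains no others.
So uncountably many of the $X_\alpha$ coincide. This completes the proof of
Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{sep}]
Let $G$ be as in the corollary. A countable subgroup $A$ of $G$ lies in a
countable direct summand $D$. The quotient $G/D$ embeds in $G$, so it is
$\aleph_1$-free and hence reduced. Therefore $\Div(G/A)\subseteq D/A$ is
countable.

Now let $K$ be an infinite subgroup. If $|K|=|G|$, there is nothing to
prove. Otherwise $|K|<\aleph_{\omega_n\cdot\omega}$, and
Theorem~\ref{main}(2) gives $|\Div(G/K)|\leq|K|$. For a nonzero basic
subgroup $K$, this says that $|G/K|\leq|K|$.
\end{proof}

\subsection{Countably closed forcing would not have sufficed}

We end with the obstruction mentioned in the introduction. It shows why a
non-proper step such as the passage from $M_1$ to $M_2$ is needed. The
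notation fixed above plays no role here.

\begin{prop}\label{barrier}
Suppose that $V$ satisfies GCH and that $\nu$ is a singular cardinal of
cofinality $\omega$. Let $g$ be $\Col(\omega,\nu)$-generic over $V$, and
let $N$ be an extension of $V[g]$ by a countably closed forcing. Then, in
$N$, both $(W_\mu)$ and $\CC(\mu)$ fail for some singular
$\mu<\aleph_{\omega_1}$.
\end{prop}

\begin{proof}
Put $\sigma=\aleph_{\omega_1}^N$ and $\tau=\omega_1^V$. Since $\sigma$ has
uncountable cofinality in $N$, we have $\cf^V(\sigma)>\nu$. The set of
ordinals below $\sigma$ with $V$-cofinality $\tau$ is therefore stationary
in $V$ and in $V[g]$. In $V[g]$ it consists of ordinals of cofinality
$\omega$, so it remains stationary in $N$. Hence it contains an uncountable
limit cardinal $\mu$ of $N$.

The number of $\omega$-sequences in $\mu$ is $(\mu^+)^V$ in $V[g]$, and $N$
adds no new ones. Since $\mu$ has cofinality $\omega$ in $N$, K\"onig's
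theorem shows that $(\mu^+)^V$ is a cardinal in $N$.

In $V$, choose cardinals $\lambda_i$ $(i<\tau)$ increasing to $\mu$, and
let
\[
T=\bigcup_{j<\tau}\prod_{i<j}\lambda_i .
\]
This tree has $\mu$ nodes and $\mu^+$ cofinal branches in $V$. Each of
these branches is a countable set in $N$.

Let $X\subseteq T$ be countable in $N$. Then $X\in V[g]$, so $X$ is
contained in a set $Y\in V$ of size $\nu$. In $V$, write
$Y=\bigcup_{m<\omega}Y_m$ with $|Y_m|<\nu$. A branch from $V$ that is
contained in $Y$ has cofinally many of its nodes in some $Y_m$, and it is
determined by those nodes. By GCH there are at most $\nu$ such branches,
which is countably many in $N$. Thus $(W_\mu)$ fails in $N$, and so does
$\CC(\mu)$, by Lemma~\ref{alg}.
\end{proof}

\end{document}
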